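\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Et}{\mathbb{E}^{\mathcal{F}_t}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tV}{\tilde{V}}
\newcommand{\hF}{\hat{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Backward stochastic variational inequalities on a random interval:\\
a short proof by one Lipschitz approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
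We give a short, self-contained proof of the theorem of Maticiuc and R\u{a}\c{s}canu on the existence and uniqueness of a strong solution, in a Hilbert space, of
\[
-\mathrm{d}Y_t+\partial_y\Psi(t,Y_t)\dd Q_t\ni\Phi(t,Y_t,Z_t)\dd Q_t-Z_t\dd W_t,\quad 0\le t<\tau,\qquad Y_\tau=\eta .
\]
The stopping time $\tau$ may be infinite, and the generator is continuous and monotone in $y$, with general growth. The solution is the limit of a single sequence of Lipschitz equations, so no existence theory for monotone backward equations is needed.

One of the estimates attached to the original statement is false as printed. We give a counterexample and prove a corrected form.
\end{abstract}

\section{Introduction}

This note concerns the backward stochastic variational inequality (BSVI)
\begin{equation}\label{bsvi}
\begin{cases}
\displaystyle Y_t+\int_{t\wedge\tau}^{\tau}\mathrm{d}K_s=\eta+\int_{t\wedge\tau}^{\tau}\bigl[F(s,Y_s,Z_s)\dd s+G(s,Y_s)\dd A_s\bigr]-\int_{t\wedge\tau}^{\tau}Z_s\dd W_s,\\[3mm]
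\mathrm{d}K_t\in\partial\varphi(Y_t)\dd t+\partial\psi(Y_t)\dd A_t,
\end{cases}
\end{equation}
posed in a Hilbert space. Here $W$ is a cylindrical Wiener process, $A$ is a continuous increasing process, $\tau$ is a stopping time, and $\varphi,\psi$ are convex and lower semicontinuous. A solution is called strong when $\mathrm{d}K=U^1\dd t+U^2\dd A$ with $U^1\in\partial\varphi(Y)$ and $U^2\in\partial\psi(Y)$.

Backward stochastic differential equations (BSDEs) with Lipschitz generators were solved by Pardoux and Peng \cite{PP}, and in Hilbert spaces by Hu and Peng \cite{HP}. Darling and Pardoux \cite{DP} allowed a random horizon. Monotone generators of general growth were treated by Pardoux \cite{P} and by Briand, Delyon, Hu, Pardoux and Stoica \cite{BDHPS}. The subdifferential term was introduced by Pardoux and R\u{a}\c{s}canu \cite{PR98,PR99}, and the pair $\varphi,\psi$ with its compatibility conditions appears in Maticiuc and R\u{a}\c{s}canu \cite{MR10}.

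The main theorem of Maticiuc and R\u{a}\c{s}canu \cite[Theorem 3.2]{MR15} combines these features and gives a unique strong solution of \eqref{bsvi}. Its proof penalizes $\varphi$ and $\psi$. The penalized equations still have a generator that is only continuous and monotone. They are solved by a separate existence theorem for such equations, quoted from the monograph \cite{PR14}, and are then estimated in $L^p$. The later treatment in \cite{MR21} mollifies the generators and is finite dimensional.

We prove the theorem with one passage to the limit, starting from equations that Banach's fixed point theorem solves. Three things shorten the argument.
\begin{itemize}
\item The generators are evaluated at a resolvent that maps every ball centred at $0$ into itself (Lemma \ref{res}). They become Lipschitz, while the a priori bound on $Y$ is unchanged. Hence the local bounds on $F$ and $G$ apply directly, with no truncation or mollification.
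\item We regularize $F+\mu^-y$ and $G+\nu^-y$, where $\mu,\nu$ are the monotonicity coefficients. The leftover linear terms and the derivative of the exponential weight then drop out of the estimate of the penalties together.
\item The approximations are estimated only in $L^2$, and a single inequality controls both regularizations and the growing horizon. The $L^p$ estimates are proved afterwards, for the solution itself.
\end{itemize}
Some integrability hypotheses of \cite{MR15} turn out to be unnecessary (Remark \ref{compare}).

The plan of bounding the penalties and deducing a Cauchy property is that of \cite{PR98,MR10,MR15}. Yosida approximation of a monotone generator is also a known device: see Hu \cite{Hu} and, for recent uses, Gao, Hu and Wen \cite{GHW} and Li and Zhang \cite{LZ}. The idea of subtracting the value at $y=0$ before modifying a generator is found in \cite{BDHPS}. Our contribution is the way these are combined into one scheme.

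Estimate (c) of \cite[Theorem 3.2]{MR15} lacks a term coming from the generators and is false without it. We prove it with that term restored, and we prove all other assertions of the theorem as stated. The variational weak solutions of \cite[Section 4]{MR15} are not discussed.

Section \ref{prelim} collects the hypotheses and constructs the resolvent. Section \ref{main} states and proves the theorem, and Section \ref{example} gives the counterexample. The Appendix proves the three standard stochastic facts that we use.

\section{Preliminaries}\label{prelim}

\subsection{Hilbert space framework}

Let $H,H_1$ be real separable Hilbert spaces and $W$ a cylindrical Wiener process on $H_1$, with completed natural filtration $(\mathcal{F}_t)$. The variable $y$ ranges over $H$, and $z$ over the Hilbert--Schmidt operators from $H_1$ to $H$. All processes are progressively measurable, and ``increasing'' is meant in the wide sense.

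We use It\^o's formula and the inequalities of Doob and Burkholder--Davis--Gundy (see \cite{DZ}). We also use martingale representation: each $\chi\in L^2(\mathcal{F}_\infty;H)$ equals $\E\chi+\int_0^\infty Z\dd W$ for a unique $Z$ with $\E\int_0^\infty|Z|^2\dd s<\infty$.

From monotone operator theory we need two classical facts \cite[Chapter II]{Br}.
\begin{itemize}
\item (Minty) A continuous map $T:H\to H$ with $\ip{x-x'}{Tx-Tx'}\ge|x-x'|^2$ for all $x,x'$ is bijective.
\item Let $\varphi:H\to[0,\infty]$ be convex and lower semicontinuous with $\varphi(0)=0$. Then $\partial\varphi$ is maximal monotone. The functions $\varphi_\eps(y)=\inf_x\{\varphi(x)+|y-x|^2/(2\eps)\}$ are convex and $C^1$, and increase to $\varphi$ as $\eps\downarrow0$. Their gradients are $\eps^{-1}$-Lipschitz, and
\begin{equation}\label{yos}
\nabla\varphi_\eps(y)\in\partial\varphi\bigl(y-\eps\nabla\varphi_\eps(y)\bigr).
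\end{equation}
\end{itemize}
Since $\varphi_\eps(0)=0$, convexity gives $0\le\varphi_\eps(y)\le\ip{\nabla\varphi_\eps(y)}{y}$. If $u=\nabla\varphi_\eps(y)$ and $u'=\nabla\varphi_{\eps'}(y')$, then \eqref{yos} and monotonicity give
\begin{equation}\label{cross}
\ip{y-y'}{u-u'}\ge\ip{\eps u-\eps'u'}{u-u'}\ge-(\eps+\eps')|u||u'|.
\end{equation}

\subsection{Assumptions and notation}

The numbering follows \cite{MR15}. Pointwise conditions on $F$ and $G$ are required on $[0,\tau]$, for all values of the space variables, outside a set that is null for $\mathrm{d}\PP\otimes\mathrm{d}t$ and for $\mathrm{d}\PP\otimes\mathrm{d}A$ respectively. We use the convention $0\cdot\infty=0$ and often omit the time variable.
\begin{itemize}
\item[(A$_1$)] $p\ge2$ and $a>1$ are fixed.
\item[(A$_2$)] $\tau$ is a stopping time with values in $[0,\infty]$.
\item[(A$_3$)] $\eta\in L^p(\mathcal{F}_\tau;H)$. We write $\xi_t=\Et\eta=\eta-\int_t^\infty\zeta\dd W$.
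\item[(A$_4$)] $A$ is a continuous increasing process with $A_0=0$.
\item[(A$_5$)] $F(t,y,z)$ and $G(t,y)$ are $H$-valued, progressively measurable, and continuous in $(y,z)$. There are a constant $\ell\ge0$ and real processes $\mu,\nu$, with $\int_0^T(|\mu|^2\dd t+|\nu|^2\dd A)<\infty$ a.s.\ for all $T$, such that
\begin{gather*}
\ip{y-y'}{F(y,z)-F(y',z)}\le\mu|y-y'|^2,\qquad |F(y,z)-F(y,z')|\le\ell|z-z'|,\\
\ip{y-y'}{G(y)-G(y')}\le\nu|y-y'|^2.
\end{gather*}
\item[(A$_6$)] $\varphi,\psi:H\to[0,\infty]$ are convex and lower semicontinuous, with $\varphi(0)=\psi(0)=0$.
\item[(A$_7$)] For all $\eps>0$, we have $\ip{\nabla\varphi_\eps(y)}{\nabla\psi_\eps(y)}\ge0$ and
\begin{align*}
\ip{\nabla\varphi_\eps(y)}{G(y)+\nu^-y}&\le|\nabla\psi_\eps(y)|\,|G(y)+\nu^-y|,\\
\ip{\nabla\psi_\eps(y)}{F(y,z)+\mu^-y}&\le|\nabla\varphi_\eps(y)|\,|F(y,z)+\mu^-y|.
\end{align*}
\end{itemize}
Put $Q_t=t+A_t$, choose a $[0,1]$-valued process $\alpha$ with $\mathrm{d}t=\alpha\dd Q$, and set
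\[
\Phi=\one_{[0,\tau]}\bigl(\alpha F+(1-\alpha)G\bigr),\qquad\Psi=\one_{[0,\tau]}\bigl(\alpha\varphi+(1-\alpha)\psi\bigr),
\]
\[
V_t=\int_0^{t\wedge\tau}\Bigl[\Bigl(\mu+\frac a2\ell^2\Bigr)\dd s+\nu\dd A\Bigr].
\]
Young's inequality
\begin{equation}\label{young}
\ell|y||z|\le\frac a2\ell^2|y|^2+\frac1{2a}|z|^2
\end{equation}
and (A$_5$) yield
\begin{equation}\label{mono}
\ip{y-y'}{\Phi(y,z)-\Phi(y',z')}\dd Q\le|y-y'|^2\dd V+\frac1{2a}|z-z'|^2\dd t.
\end{equation}
\begin{itemize}
\item[(A$_8$)] There are processes $\tilde\mu\ge\max(\mu,\mu/2)$ and $\tilde\nu\ge\max(\nu,\nu/2)$, locally square integrable like $\mu,\nu$, with the following property. Let $\tV$ be defined as $V$ with $\tilde\mu,\tilde\nu$ in place of $\mu,\nu$, and let $w=\mathrm{e}^{\tV}$. Then, for every $\rho>0$,
\begin{gather}
\E\Bigl[\sup_{s\ge0}w_s^2\,(\varphi+\psi)(\eta)\Bigr]<\infty,\label{H1}\\
\E\Bigl(\int_0^\tau w^2\Psi(\xi)\dd Q\Bigr)^{p/2}+\E\Bigl(\int_0^\tau w|\Phi(\xi,\zeta)|\dd Q\Bigr)^p<\infty,\label{H2}\\
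\E\int_0^\tau w^2\Bigl[\sup_{w|y|\le\rho}|F(y,0)|^2\dd s+\sup_{w|y|\le\rho}|G(y)|^2\dd A\Bigr]<\infty.\label{H3}
\end{gather}
\end{itemize}

To treat the two halves of the equation together, write
\[
(Q^1,F^1,\varphi^1,\mu^1,\ell_1)=(t,F,\varphi,\mu,\ell),\qquad(Q^2,F^2,\varphi^2,\mu^2,\ell_2)=(A,G,\psi,\nu,0).
\]
\emph{Every expression containing $\mathrm{d}Q^i$ is summed over $i=1,2$.} Thus $\Phi\dd Q=F^i\dd Q^i$ on $[0,\tau]$. Set
\[
\kappa^i=(\mu^i)^+,\qquad\lambda^i=(\mu^i)^-,\qquad\hF^i(y,z)=F^i(y,z)+\lambda^iy.
\]
Then $\hF^i$ is $\ell_i$-Lipschitz in $z$ and satisfies the monotonicity condition with coefficient $\kappa^i\ge0$. By (A$_7$), and by the Cauchy--Schwarz inequality when $i=j$, we have for all $i,j$
\begin{equation}\label{compat}
\ip{\nabla\varphi^j_\eps(y)}{\nabla\varphi^i_\eps(y)}\ge0,\qquad\ip{\nabla\varphi^j_\eps(y)}{\hF^i(y,z)}\le|\nabla\varphi^i_\eps(y)|\,|\hF^i(y,z)|.
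\end{equation}
The conditions on $\tilde\mu,\tilde\nu$ give, on $[0,\tau]$,
\begin{equation}\label{weights}
\mathrm{d}\tV\ge\mathrm{d}V=(\kappa^i-\lambda^i)\dd Q^i+\frac a2\ell^2\dd t,\qquad2\dd\tV\ge-\lambda^i\dd Q^i.
\end{equation}

\begin{lemma}\label{res}
Let $\delta>0$ and $i\in\{1,2\}$. The equation
\begin{equation}\label{resolvent}
v=y+\delta\bigl[\hF^i(v,z)-\hF^i(0,z)-\kappa^iv\bigr]
\end{equation}
has a unique solution $v=J^i_\delta(y,z)$, which is progressively measurable in $(\omega,t)$. It satisfies
\begin{equation}\label{ball}
|v|\le|y|,\qquad\ip{y}{\hF^i(v,z)}\le\ip{y}{F^i(0,z)}+\kappa^i|y|^2.
\end{equation}
The map $(y,z)\mapsto\hF^i(J^i_\delta(y,z),z)$ is Lipschitz with constant $c(\delta,\ell)(1+\kappa^i)$, and does not depend on $z$ if $i=2$.
\end{lemma}

\begin{proof}
Minty's theorem applies to $T_zx=x-\delta[\hF^i(x,z)-\hF^i(0,z)-\kappa^ix]$. So $v=T_z^{-1}y$ exists, and
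\[
|x-v|\le|T_zx-y|\qquad\text{for all }x\in H.
\]
Taking $x=0$ gives $|v|\le|y|$. Taking $x=J^i_\delta(y',z')$ gives $|x-v|\le|y-y'|+2\delta\ell_i|z-z'|$. The second inequality in \eqref{ball} and the Lipschitz property now follow from
\[
\hF^i(v,z)=\delta^{-1}(v-y)+F^i(0,z)+\kappa^iv,
\]
since $\ip{y}{v}\le|y|^2$. Finally, fix a dense sequence in $H$. Its first term $x$ with $|T_zx-y|<1/k$ is progressively measurable and tends to $v$ as $k\to\infty$.
\end{proof}

\section{Main result: existence and uniqueness of the strong solution}\label{main}

\begin{definition}\label{def}
A strong solution of \eqref{bsvi} is a triple $(Y,Z,U)$ such that $Y$ is continuous, $(Y,Z)=(\eta,0)$ after $\tau$, and the following hold.
\begin{itemize}
\item[(i)] Almost surely, for all $0\le t\le T$, we have $\int_0^T\bigl[|Z|^2\dd s+(|\Phi(Y,Z)|+|U|)\dd Q\bigr]<\infty$ and
\[
Y_t+\int_t^TU\dd Q=Y_T+\int_t^T\Phi(Y,Z)\dd Q-\int_t^TZ\dd W.
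\]
\item[(ii)] $U=\one_{[0,\tau]}(\alpha U^1+(1-\alpha)U^2)$, where $U^i\in\partial\varphi^i(Y)$ holds $\mathrm{d}\PP\otimes\mathrm{d}Q^i$-a.e.\ on $[0,\tau]$ for $i=1,2$.
\item[(iii)] $\E\,\mathrm{e}^{2V_T}|Y_T-\xi_T|^2+\E\int_T^\infty\mathrm{e}^{2V}|Z-\zeta|^2\dd s\to0$ as $T\to\infty$.
\end{itemize}
\end{definition}

By (ii), $U\in\partial_y\Psi(Y)$ a.e., so $K=\int_0^\cdot U\dd Q$ satisfies $\mathrm{d}K\in\partial_y\Psi(Y)\dd Q$. The last hypothesis of \cite{MR15} is the following.
\begin{itemize}
\item[(A$_9$)] There is a constant $R_0>0$ such that, for every $t\ge0$, a.s.,
\[
\Et\Bigl[\sup_{s\ge t}w_s^2\,|\eta|^2+\Bigl(\int_t^\infty w|\Phi(0,0)|\dd Q\Bigr)^2\Bigr]\le R_0.
\]
\end{itemize}

\begin{theorem}\label{thm}
Assume \textup{(A$_1$)--(A$_9$)}. Then \eqref{bsvi} has a strong solution $(Y,Z,U)$ such that, for a constant $R=R(a,R_0)$,
\begin{equation}\label{bounded}
\sup_{t\ge0}w_t|Y_t|\le R\quad\text{a.s.}
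\end{equation}
It is the only strong solution with $\E\sup_{t\le T}\mathrm{e}^{2V_t}|Y_t|^2<\infty$ for all $T$. For $2\le q\le p$ there is $C=C(a,q)$ such that, for every $t\ge0$, with $\tV_\infty=\limsup_{T\to\infty}\tV_T$:
\begin{align*}
\textup{(a)}\quad&w_t^q|Y_t|^q+\Et\Bigl(\int_t^\infty w^2|Z|^2\dd s\Bigr)^{q/2}
\le C\,\Et\Bigl[\sup_{s\ge t}w_s^q\,|\eta|^q+\Bigl(\int_t^\infty w|\Phi(0,0)|\dd Q\Bigr)^q\Bigr];\\[1mm]
\textup{(b)}\quad&w_t^q|Y_t-\xi_t|^q+\Et\Bigl(\int_t^\infty w^2|Z-\zeta|^2\dd s\Bigr)^{q/2}\\
&\qquad\le C\,\Et\Bigl[\Bigl(\int_t^\infty w^2\Psi(\xi)\dd Q\Bigr)^{q/2}+\Bigl(\int_t^\infty w|\Phi(\xi,\zeta)|\dd Q\Bigr)^q\Bigr];\\[1mm]
\textup{(c)}\quad&\E\bigl[w_t^2(\varphi+\psi)(Y_t)\bigr]+\frac12\,\E\int_{t\wedge\tau}^\tau w^2|U^i|^2\dd Q^i\\
&\qquad\le\E\bigl[\mathrm{e}^{2\tV_\infty}(\varphi+\psi)(\eta)\bigr]+2\,\E\int_{t\wedge\tau}^\tau w^2|\hF^i(Y,Z)|^2\dd Q^i<\infty;\\[1mm]
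\textup{(d)}\quad&\lim_{T\to\infty}\E\Bigl[w_T^p|Y_T-\xi_T|^p+\Bigl(\int_T^\infty w^2|Z-\zeta|^2\dd s\Bigr)^{p/2}\Bigr]=0;\\[1mm]
\textup{(e)}\quad&\E\int_0^\tau w^2\bigl(|U^1|^2\dd s+|U^2|^2\dd A\bigr)<\infty.
\end{align*}
\end{theorem}

\begin{remark}\label{compare}
Conditions \eqref{H1}, \eqref{H2}, \eqref{H3} are parts (i), (iii), (v) of (A$_8$) in \cite{MR15}. Parts (ii) and (iv), assumed there, are not needed. The theorem in \cite{MR15} asserts existence and uniqueness in the class where $\E\sup_{t\le T}w_t^p|Y_t|^p<\infty$ for all $T$. Our solution lies in this class by \eqref{bounded}, and our uniqueness class contains it because $V\le\tV$ and $p\ge2$. Estimates (a), (b), (d), (e) are those of \cite{MR15}. For (c), see Section \ref{example}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm}]
We begin with uniqueness. Let $(Y,Z,U)$ and $(\bar Y,\bar Z,\bar U)$ be two solutions in the stated class. Then $\ip{Y-\bar Y}{U-\bar U}\ge0$ a.e. By \eqref{mono} and Proposition \ref{energy}, with weight $V$ and $q=2$,
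\[
\E\sup_{t\le T}\mathrm{e}^{2V_t}|Y_t-\bar Y_t|^2+\E\int_0^T\mathrm{e}^{2V}|Z-\bar Z|^2\dd s\le C\,\E\,\mathrm{e}^{2V_T}|Y_T-\bar Y_T|^2 .
\]
The right side tends to $0$ by Definition \ref{def}(iii). Hence $(Y,Z)=(\bar Y,\bar Z)$, and the equation gives $U=\bar U$, $\mathrm{d}\PP\otimes\mathrm{d}Q$-a.e.

We turn to existence. For a pair of processes $X=(X^1,X^2)$, put
\[
\|X\|^2=\E\int_0^\tau w^2|X^i|^2\dd Q^i.
\]
The constants $C$ below do not depend on $n$, $m$ or $t$.

\medskip\noindent A. \emph{The Lipschitz equations.}
Define
\[
\sigma_n=\tau\wedge\inf\Bigl\{t:\ |\tV_t|+\int_0^t(1+|\mu^i|^2)\dd Q^i\ge n\Bigr\},\qquad\one_n=\one_{[0,\sigma_n]}.
\]
Then $\sigma_n\le n$, the sequence $\sigma_n$ increases, and for each $T$ we have a.s.\ $\sigma_n\ge T\wedge\tau$ for large $n$. On $[0,\sigma_n]$ consider the equation
\begin{equation}\label{approx}
\mathrm{d}Y^n=-\bigl(h^{n,i}-\lambda^iY^n-U^{n,i}\bigr)\dd Q^i+Z^n\dd W,\qquad Y^n_{\sigma_n}=\xi_{\sigma_n},
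\end{equation}
where
\[
v^{n,i}=J^i_{1/n^2}(Y^n,Z^n),\qquad h^{n,i}=\hF^i(v^{n,i},Z^n),\qquad U^{n,i}=\nabla\varphi^i_{1/n}(Y^n).
\]
By Lemma \ref{res}, the $i$th generator has Lipschitz constant $c_n(1+|\mu^i|)$. Its value at $(0,0)$ is $F^i(0,0)$, which is square integrable on $[0,\sigma_n]$ by \eqref{H3}, since $w\ge\mathrm{e}^{-n}$ there. So Proposition \ref{lipschitz} provides a solution. After $\sigma_n$ we set
\[
Y^n=v^{n,i}=\xi,\qquad Z^n=\zeta,\qquad h^{n,i}=\hF^i(\xi,\zeta),\qquad U^{n,i}=0.
\]

\medskip\noindent B. \emph{Bounds for $Y^n$, $Z^n$ and the generators.}
Jensen's inequality, (A$_9$) and continuity give $\sup_tw_t|\xi_t|\le\sqrt{R_0}$. On $[0,\sigma_n]$ we have $\ip{Y^n}{U^{n,i}}\ge0$, so \eqref{ball}, \eqref{young} and \eqref{weights} give
\[
\ip{Y^n}{h^{n,i}-\lambda^iY^n-U^{n,i}}\dd Q^i\le|Y^n||\Phi(0,0)|\dd Q+|Y^n|^2\dd\tV+\frac1{2a}|Z^n|^2\dd t.
\]
Apply Proposition \ref{energy} with $q=2$ to the processes stopped at $\sigma_n$, and use (A$_9$) and \eqref{ball}. We obtain a constant $R=R(a,R_0)\ge\sqrt{R_0}$ such that
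\begin{equation}\label{apriori}
w|v^{n,i}|\le w|Y^n|\le R\ \text{ on }[0,\infty),\qquad\E\int_0^{\sigma_n}w^2|Z^n|^2\dd s\le R^2.
\end{equation}

Let $g^i=\sup_{w|y|\le R}|\hF^i(y,0)|$. Monotonicity implies $\lambda^i|y|\le|F^i(y,0)-F^i(0,0)|$, so $\|g\|<\infty$ by \eqref{H3}. Also
\begin{equation}\label{growth}
|\hF^i(y,z)|\le g^i+\ell_i|z|\qquad\text{whenever }w|y|\le R.
\end{equation}
Set
\[
r^{n,i}=|Y^n-v^{n,i}|,\qquad\Gamma^{n,i}=2g^i+2\ell_i|Z^n|+4R\kappa^i/w.
\]
By \eqref{resolvent} and \eqref{growth}, $r^{n,i}\le n^{-2}\one_n\Gamma^{n,i}$. Since $\int_0^{\sigma_n}|\kappa^i|^2\dd Q^i\le n$, it follows from \eqref{apriori} and \eqref{growth} that
\begin{equation}\label{errors}
\|\one_nh^n\|\le C,\qquad\|\one_n\Gamma^m\|\le Cn^{1/2}\quad(m\ge n),\qquad\|r^n\|\le Cn^{-3/2}.
\end{equation}

\medskip\noindent C. \emph{Bound for the penalties.}
Let $\Theta_n=\varphi_{1/n}+\psi_{1/n}$. By Lemma \ref{convex} and the product rule, on $[0,\sigma_n]$,
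\[
\mathrm{d}\bigl(w^2\Theta_n(Y^n)\bigr)\ge w^2\Bigl[2\Theta_n(Y^n)\dd\tV+\ip{\nabla\Theta_n(Y^n)}{\lambda^iY^n+U^{n,i}-h^{n,i}}\dd Q^i\Bigr]+\mathrm{d}M.
\]
Here $M=\int\one_nw^2\ip{\nabla\Theta_n(Y^n)}{Z^n\dd W}$ is a martingale, because $w$ and $Y^n$ are bounded on $[0,\sigma_n]$. The terms in $\mathrm{d}\tV$ and $\lambda^i$ have a nonnegative sum, by \eqref{weights} and $0\le\Theta_n(y)\le\ip{\nabla\Theta_n(y)}{y}$, so we discard them.

Use the second inequality of \eqref{compat} at the point $v^{n,i}$. As the gradients are $n$-Lipschitz, for $j=1,2$,
\[
\ip{U^{n,j}}{h^{n,i}}\le\bigl(|\nabla\varphi^i_{1/n}(v^{n,i})|+nr^{n,i}\bigr)|h^{n,i}|\le\bigl(|U^{n,i}|+2nr^{n,i}\bigr)|h^{n,i}|.
\]
Together with $\ip{U^{n,1}}{U^{n,2}}\ge0$, this gives
\[
\ip{\nabla\Theta_n(Y^n)}{U^{n,i}-h^{n,i}}\ge\tfrac12|U^{n,i}|^2-2|h^{n,i}|^2-4nr^{n,i}|h^{n,i}|.
\]
Integrate from $t$ to $\theta=t\vee\sigma_n$ and take expectations. By Jensen's inequality, $\Theta_n(Y^n_\theta)=\Theta_n(\xi_\theta)\le\E^{\mathcal{F}_\theta}(\varphi+\psi)(\eta)$. By \eqref{errors}, $4n\|r^n\|\|\one_nh^n\|\le Cn^{-1/2}$. Therefore
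\begin{multline}\label{penalty}
\E\bigl[w_t^2\Theta_n(Y^n_t)\bigr]+\frac12\,\E\int_{t\wedge\tau}^\tau w^2|U^{n,i}|^2\dd Q^i\\
\le\E\bigl[w_{t\vee\sigma_n}^2(\varphi+\psi)(\eta)\bigr]+2\,\E\int_{t\wedge\tau}^\tau\one_nw^2|h^{n,i}|^2\dd Q^i+Cn^{-1/2}.
\end{multline}
With $t=0$, \eqref{H1} and \eqref{errors} show that $\|U^n\|\le C$.

\medskip\noindent D. \emph{The Cauchy property.}
Let $m>n$, and let $\Delta$ denote the quantity with index $m$ minus the one with index $n$. Then $\Delta Y=0$ from $\sigma_m$ on. On $[0,\sigma_m]$ we have $\mathrm{d}\Delta Y=-\mathrm{d}K+\Delta Z\dd W$, where
\[
\mathrm{d}K=\bigl(\Delta h^i-\lambda^i\Delta Y-\Delta U^i\bigr)\dd Q^i+(1-\one_n)\Phi(\xi,\zeta)\dd Q.
\]
Indeed, $(h^{n,i}-\lambda^iY^n)\dd Q^i=\Phi(\xi,\zeta)\dd Q$ on $(\sigma_n,\tau]$.

For the penalties, use \eqref{cross} before $\sigma_n$ and the convexity of $\varphi^i_{1/m}\le\varphi^i$ after $\sigma_n$:
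\[
-\ip{\Delta Y}{\Delta U^i}\le\frac2n|U^{n,i}||U^{m,i}|+(1-\one_n)\varphi^i(\xi).
\]
For the generators, put $D^i=\hF^i(v^{m,i},Z^m)-\hF^i(v^{n,i},Z^m)$. Then $|\Delta h^i-D^i|\le\ell_i|\Delta Z|$ and $|D^i|\le2g^i+2\ell_i|Z^m|$. Moreover $|\Delta Y-\Delta v^i|\le r^{n,i}+r^{m,i}$ and $|\Delta Y|+|\Delta v^i|\le4R/w$. Hence
\[
\ip{\Delta Y}{D^i}\le\kappa^i|\Delta v^i|^2+(r^{n,i}+r^{m,i})|D^i|\le\kappa^i|\Delta Y|^2+(r^{n,i}+r^{m,i})\Gamma^{m,i}.
\]
By \eqref{young} and \eqref{weights}, the hypothesis of Proposition \ref{energy} holds for $\Delta Y$ with weight $\tV$ and, on $[0,\sigma_m]$,
\begin{align*}
\mathrm{d}L&=\Bigl[(r^{n,i}+r^{m,i})\Gamma^{m,i}+\frac2n|U^{n,i}||U^{m,i}|\Bigr]\dd Q^i+(1-\one_n)\Psi(\xi)\dd Q,\\
\mathrm{d}N&=(1-\one_n)|\Phi(\xi,\zeta)|\dd Q.
\end{align*}
Since $r^n$ vanishes after $\sigma_n$, the square bracket contributes to $\E\int w^2\dd L$ at most
\[
\|r^n\|\|\one_n\Gamma^m\|+\|r^m\|\|\one_m\Gamma^m\|+\frac2n\|U^n\|\|U^m\|\le\frac Cn.
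\]
We conclude that
\begin{multline*}
\E\sup_{t\ge0}w_t^2|\Delta Y_t|^2+\E\int_0^\infty w^2|\Delta Z|^2\dd s\\
\le\frac Cn+C\,\E\Bigl[\int_{\sigma_n}^\tau w^2\Psi(\xi)\dd Q+\Bigl(\int_{\sigma_n}^\tau w|\Phi(\xi,\zeta)|\dd Q\Bigr)^2\Bigr].
\end{multline*}
The right side tends to $0$ by \eqref{H2} and dominated convergence.

\medskip\noindent E. \emph{Identification of the limit.}
By Step D there are a continuous process $Y$ and a process $Z$ with
\begin{equation}\label{limit}
\E\sup_{t\ge0}w_t^2|Y^n_t-Y_t|^2+\E\int_0^\infty w^2|Z^n-Z|^2\dd s\to0.
\end{equation}
They equal $(\eta,0)$ after $\tau$. From \eqref{apriori} we get \eqref{bounded} and $\E\int_0^\infty w^2|Z|^2\dd s\le R^2$. As $(Y^n,Z^n)=(\xi,\zeta)$ after time $n$, \eqref{limit} also gives
\begin{equation}\label{terminal}
\E\,w_T^2|Y_T-\xi_T|^2+\E\int_T^\infty w^2|Z-\zeta|^2\dd s\to0\qquad(T\to\infty).
\end{equation}
This implies Definition \ref{def}(iii), because $V\le\tV$.

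Pass to a subsequence along which $\sup_tw_t|Y^n_t-Y_t|\to0$ a.s., $r^{n,i}\to0$ a.e., and $U^n$ converges weakly for $\|\cdot\|$ to a pair $(U^1,U^2)$. This pair satisfies (e). By continuity, $\one_n\hF^i(v^{n,i},Z)\to\hF^i(Y,Z)$ a.e.\ on $[0,\tau]$, and \eqref{growth} dominates this convergence. The Lipschitz condition in $z$ and \eqref{limit} then give
\begin{equation}\label{hlimit}
\|\one_nh^n-\hF(Y,Z)\|\to0,\qquad\|\hF(Y,Z)\|<\infty.
\end{equation}

Fix $k$. On $[0,\sigma_k]$ the processes $w$, $1/w$, $Q$ and $\int_0^\cdot|\lambda^i|^2\dd Q^i$ are bounded. Hence each term of \eqref{approx}, integrated over $[0,t\wedge\sigma_k]$, converges weakly in $L^2(\Omega;H)$ as $n\to\infty$. The limit is
\[
Y_{t\wedge\sigma_k}=Y_0-\int_0^{t\wedge\sigma_k}\bigl(F^i(Y,Z)-U^i\bigr)\dd Q^i+\int_0^{t\wedge\sigma_k}Z\dd W,
\]
with square integrable integrands. Define $U$ as in Definition \ref{def}(ii). Continuity in $t$ and $k\to\infty$ give Definition \ref{def}(i).

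Next, fix $i$ and $x^*\in\partial\varphi^i(x)$. By \eqref{yos}, for $n\ge k$,
\[
\ip{U^{n,i}-x^*}{Y^n-n^{-1}U^{n,i}-x}\ge0\quad\text{on }[0,\sigma_k].
\]
In $L^2$ of the finite measure $\one_kw^2\dd\PP\otimes\mathrm{d}Q^i$ (for this $i$ alone), the first factor converges weakly and the second strongly. Integrating over an arbitrary progressive set and passing to the limit, we get $\ip{U^i-x^*}{Y-x}\ge0$ a.e. This holds simultaneously for all $k$ and for $(x,x^*)$ in a countable dense subset of the graph of $\partial\varphi^i$. By maximality, $U^i\in\partial\varphi^i(Y)$ a.e.\ on $[0,\tau]$. Thus $(Y,Z,U)$ is a strong solution.

\medskip\noindent F. \emph{The estimates.}
For each $k$ we have $\liminf_n\Theta_n(Y^n_t)\ge\Theta_k(Y_t)$, hence $\liminf_n\Theta_n(Y^n_t)\ge(\varphi+\psi)(Y_t)$. Now (c) follows from \eqref{penalty}. On the left we use Fatou's lemma and weak lower semicontinuity. On the right we use \eqref{hlimit} and the reverse Fatou lemma, which applies by \eqref{H1}, together with $\limsup_n\tV_{t\vee\sigma_n}\le\tV_\infty$.

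Since $U\in\partial_y\Psi(Y)$ and $\Psi\ge0$, we have $\ip{x-Y}{U}\le\Psi(x)$ for all $x$. By \eqref{mono}, for $(x,z)=(0,0)$ and for $(x,z)=(\xi,\zeta)$,
\[
\ip{Y-x}{\Phi(Y,Z)-U}\dd Q\le\Psi(x)\dd Q+|Y-x||\Phi(x,z)|\dd Q+|Y-x|^2\dd\tV+\frac1{2a}|Z-z|^2\dd t.
\]
In both cases $w|Y-x|\le2R$, so Proposition \ref{energy} applies to $Y-x$ on $[t,T]$. It remains to control the terminal term as $T\to\infty$. By \eqref{terminal} and boundedness, $\Et[w_T^q|Y_T-\xi_T|^q]\to0$ in $L^1$, hence a.s.\ along a sequence. By Jensen's inequality,
\[
\Et\bigl[w_T^q|\xi_T|^q\bigr]\le\Et\Bigl[\sup_{s\ge t}w_s^q\,|\eta|^q\Bigr].
\]
The two choices of $(x,z)$ thus give (a) and (b). Finally, (d) follows from (b) with $q=p$, \eqref{H2} and dominated convergence.
\end{proof}

\section{An example}\label{example}

In \cite[Theorem 3.2]{MR15}, estimate (c) reads
\begin{equation}\label{printed}
\E\bigl[\mathrm{e}^{2\tV_t}(\varphi+\psi)(Y_t)\bigr]\le\E\bigl[\mathrm{e}^{2\tV_\infty}(\varphi+\psi)(\eta)\bigr].
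\end{equation}
To see that this can fail, take $H=H_1=\mathbb{R}$ and
\[
\tau=1,\quad A=0,\quad\eta=0,\quad F=1,\quad G=0,\quad\varphi(y)=\psi(y)=y^2/2,\quad\mu=\nu=\tilde\mu=\tilde\nu=\ell=0.
\]
Then $\tV=0$, and (A$_7$) holds because $\varphi=\psi$. Every integrability condition of \cite{MR15} reduces to the finiteness of a deterministic integral of a bounded function over a bounded interval. The solution on $[0,1]$ is $Y_t=U_t=1-\mathrm{e}^{t-1}$, $Z=0$. At $t=0$ the left side of \eqref{printed} is $(1-\mathrm{e}^{-1})^2$, while the right side is $0$.

What the argument in \cite{MR15} leads to is a bound on the left side of \eqref{printed} that is uniform in $t$. Theorem \ref{thm}(c) gives such a bound explicitly, and it implies \eqref{printed} when $F+\mu^-y$ and $G+\nu^-y$ vanish.

\appendix
\section{Appendix}

The following results are standard. We prove them so that the argument above is complete. The first is a form of the a priori estimates of \cite{BDHPS,PR14}, and its proof uses the integration by parts behind Garsia's lemma \cite{Ga}.

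\begin{proposition}\label{energy}
Let $a>1$, $q\ge2$ and $\mathrm{d}X=-\mathrm{d}K+Z\dd W$ on $[0,T]$. Let $K$ and $V$ be continuous processes of finite variation, and $L$ and $N$ continuous increasing processes. Suppose that $\E\sup_{s\le T}\mathrm{e}^{qV_s}|X_s|^q<\infty$ and
\[
\ip{X}{\mathrm{d}K}\le\mathrm{d}L+|X|\dd N+|X|^2\dd V+\frac1{2a}|Z|^2\dd s.
\]
Then, with $C=C(a,q)$, for every $t\le T$,
\begin{multline*}
\Et\Bigl[\sup_{t\le s\le T}\mathrm{e}^{qV_s}|X_s|^q+\Bigl(\int_t^T\mathrm{e}^{2V}|Z|^2\dd s\Bigr)^{q/2}\Bigr]\\
\le C\,\Et\Bigl[\mathrm{e}^{qV_T}|X_T|^q+\Bigl(\int_t^T\mathrm{e}^{2V}\dd L\Bigr)^{q/2}+\Bigl(\int_t^T\mathrm{e}^{V}\dd N\Bigr)^q\Bigr].
\end{multline*}
\end{proposition}

\begin{proof}
Passing to $\mathrm{e}^VX$, we may take $V=0$, and also $L_t=N_t=0$. Multiplying the processes on $[t,T]$ by indicators of sets in $\mathcal{F}_t$, we see that it suffices to prove the estimate with $\E$ in place of $\Et$. We may suppose that its right side is finite. Write $|\cdot|_r$ for the norm of $L^r(\Omega)$, and put
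\begin{gather*}
r=q/2,\qquad S=\sup_{[t,T]}|X|,\qquad D_s=\int_t^s|Z|^2\dd u,\qquad M_s=2\int_t^s\ip{X}{Z\dd W},\\
B=|X_T|^2+2L_T+2SN_T.
\end{gather*}
By stopping, we may assume that $D$ is bounded. The stopping is removed at the end by monotone convergence on the left and dominated convergence for the terminal value. It\^o's formula gives
\begin{equation}\label{ito}
(1-1/a)\dd D\le\mathrm{d}|X|^2+2\dd L+2|X|\dd N-\mathrm{d}M.
\end{equation}
Multiply by the bounded increasing process $D^{r-1}$ and integrate. Integration by parts gives $\int_t^TD^{r-1}\dd|X|^2\le D_T^{r-1}|X_T|^2$, and $\int D^{r-1}\dd M$ is a martingale. Therefore
\[
\frac{1-1/a}{r}\,\E D_T^r\le\E\bigl[D_T^{r-1}B\bigr],
\]
and H\"older's inequality yields $|D_T|_r\le C|B|_r$.

Integrating \eqref{ito} over $[s,T]$ gives $S^2\le B+2\sup|M|$. By the Burkholder--Davis--Gundy inequality, $|S|_q^2\le|B|_r+C|S|_q|D_T|_r^{1/2}$. Hence
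\[
|S|_q^2+|D_T|_r\le C|B|_r\le C\bigl(|X_T|_q^2+|L_T|_r+|S|_q|N_T|_q\bigr).
\]
Since $|S|_q$ is finite, Young's inequality absorbs it into the left side.
\end{proof}

The next lemma is the subdifferential inequality of \cite{PR98,MR10}.

\begin{lemma}\label{convex}
If $\Theta\in C^1(H)$ is convex and $Y$ is a continuous semimartingale, then the process $\Theta(Y)-\int_0^\cdot\ip{\nabla\Theta(Y)}{\mathrm{d}Y}$ is increasing.
\end{lemma}

\begin{proof}
Sum the inequalities $\Theta(Y_{t_{k+1}})-\Theta(Y_{t_k})\ge\ip{\nabla\Theta(Y_{t_k})}{Y_{t_{k+1}}-Y_{t_k}}$ over a partition of $[s,t]$. As the mesh tends to $0$, the Riemann sums converge in probability to the stochastic integral. Continuity of the paths gives the conclusion for all $s\le t$ at once.
\end{proof}

The last result is the contraction argument for Lipschitz BSDEs with random coefficients; compare \cite{PP,EH}.

\begin{proposition}\label{lipschitz}
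Let $\sigma$ be a bounded stopping time and $\chi\in L^2(\mathcal{F}_\sigma;H)$. Let $b^1(y,z)$ and $b^2(y,z)$ be progressively measurable, with
\[
|b^i(y,z)-b^i(y',z')|\le k^i\bigl(|y-y'|+\one_{\{i=1\}}|z-z'|\bigr).
\]
Suppose that $\beta_t=\int_0^{t\wedge\sigma}(1+4|k^i|^2)\dd Q^i$ is bounded and $\E\int_0^\sigma|b^i(0,0)|^2\dd Q^i<\infty$. Then the equation
\[
\mathrm{d}Y=-b^i(Y,Z)\dd Q^i+Z\dd W\quad\text{on }[0,\sigma],\qquad Y_\sigma=\chi,
\]
has a solution with $Y$ continuous and $\E\sup_{t\le\sigma}|Y_t|^2+\E\int_0^\sigma|Z|^2\dd s<\infty$.
\end{proposition}

\begin{proof}
Work in the Hilbert space of pairs of processes $(y,z)$ with squared norm
\[
\mathcal{N}(y,z)=\E\int_0^\sigma\mathrm{e}^\beta\bigl(|y|^2\dd Q+|z|^2\dd s\bigr).
\]
For such a pair, $\int_0^\sigma|b^i(y,z)|\dd Q^i\in L^2(\Omega)$ by the Cauchy--Schwarz inequality. Martingale representation then gives $(Y,Z)$ solving the equation with drift $b^i(y,z)$. By Doob's inequality it has the stated integrability, so it lies in the same space. For two inputs, It\^o's formula for $\mathrm{e}^\beta|\Delta Y|^2$ gives
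\begin{align*}
\E\int_0^\sigma\mathrm{e}^\beta\bigl(|\Delta Y|^2\dd\beta+|\Delta Z|^2\dd s\bigr)&\le2\,\E\int_0^\sigma\mathrm{e}^\beta|\Delta Y||\Delta b^i|\dd Q^i\\
&\le\E\int_0^\sigma4\mathrm{e}^\beta|k^i|^2|\Delta Y|^2\dd Q^i+\tfrac12\mathcal{N}(\Delta y,\Delta z).
\end{align*}
That is, $\mathcal{N}(\Delta Y,\Delta Z)\le\frac12\mathcal{N}(\Delta y,\Delta z)$. The fixed point of this contraction is the solution.
\end{proof}

\end{document}
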